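# Hilbert series and the existence of jet differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demailly's theorem states that a projective directed variety with big canonical sheaf carries many jet differentials vanishing on an ample divisor. We give a short proof by counting polynomials. If no such differential existed, a lower and an upper bound for one Hilbert series would force a divergent product to stay bounded. The proof uses no higher cohomology, Morse inequality or probabilistic estimate, and it allows singular directed structures.

**Résumé.** Selon un théorème de Demailly, une variété dirigée projective dont le faisceau canonique est gros porte beaucoup de différentielles de jets s'annulant sur un diviseur ample. Nous en donnons une preuve courte, par comparaison de deux estimations d'une même série de Hilbert.

**Key words.** Jet differential, directed variety, entire curve, Hilbert series, valuation.

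**Mots-clés.** Différentielle de jets, variété dirigée, courbe entière, série de Hilbert, valuation.

**MSC Classification.** 32Q45, 14C20, 13D40.

## 0. Introduction

Let $X$ be a non singular complex projective variety of dimension $n$. Let $V\subset T_X$ be a *linear subspace*, that is, an irreducible closed algebraic subset whose fibers are vector spaces. Following [Dem11], we call $(X,V)$ a *directed variety*. Outside a proper algebraic subset $\operatorname{Sing}(V)$, the space $V$ is a subbundle, of rank $r\ge1$. We fix a modification $\mu:\widetilde X\to X$, with $\widetilde X$ non singular and projective, on which it extends to a subbundle $\widetilde V\subset\mu^*T_X$. The canonical sheaf $K_V$ of [Dem11] is *big* exactly when the line bundle $\det\widetilde V^*$ is big. For $V=T_X$, this means that $X$ is of general type.

The generalized Green-Griffiths-Lang conjecture ([GG79], [Lang86], [Dem11]) predicts that, when $K_V$ is big, one proper algebraic subset of $X$ contains all entire curves tangent to $V$. The usual first step is to find differential equations satisfied by these curves.

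Let $J_kX$ be the bundle of $k$-jets of germs $f:(\mathbb C,0)\to X$. Over $X\smallsetminus\operatorname{Sing}(V)$, let $J_kV\subset J_kX$ consist of the jets of curves tangent to $V$.

**(0.1) Definition.** *The sections of $E^{\rm GG}_{k,m}V^*$ over an open set $\Omega\subset X$ are the holomorphic functions $P$ on $J_kV$ over $\Omega\smallsetminus\operatorname{Sing}(V)$ which are multiplied by $\lambda^m$ when $f(t)$ is replaced by $f(\lambda t)$, and which satisfy a bound*

$$|P(f)|\le C\Big(\sum_{1\le s\le k}|f^{(s)}(0)|^{1/s}\Big)^m \tag{0.2}$$

*near each point of $\Omega$, in local coordinates of $X$.*

By homogeneity, (0.2) says that $P$ is bounded on the jets lying in any compact subset of $J_kX_{|\Omega}$. It is therefore independent of the coordinates, and it is automatic where $V$ is a subbundle. A global section vanishing on an ample divisor yields a differential equation for entire curves, by the fundamental vanishing theorem [Dem11, (0.4)]. Our purpose is to prove that such sections exist.

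**(0.3) Theorem** (Demailly). *Let $(X,V)$ be a directed variety with $K_V$ big, and let $A$ be an ample divisor on $X$. There exist $k_0\ge1$ and $\delta_0>0$ with the following property. For every $k\ge k_0$ there are constants $c_k>0$ and $m_k$ such that*

$$h^0\big(X,E^{\rm GG}_{k,m}V^*\otimes\mathcal O(-m\delta A)\big)\ge c_k\,m^{n+kr-1}$$

*whenever $m\ge m_k$, $0\le\delta\le\delta_0$ and $m\delta\in\mathbb Z$.*

The range $\delta\le c(\log k)/k$ of [Dem11, Theorem 0.5] is obtained by taking $c=\delta_0$.

For surfaces and $V=T_X$, the result goes back to Green-Griffiths [GG79] and Bogomolov [Bog79]. Hypersurfaces of large degree were treated by Siu [Siu02, Siu15] and Diverio [Div09], and all smooth hypersurfaces of general type by Merker [Mer10]. Demailly's proof combines his holomorphic Morse inequalities with a probabilistic estimate of the curvature of jet bundles. Cadorel [Cad19, Cad26] gave an algebraic proof for $V=T_X$, which extends to positive characteristic. It rests on new Morse inequalities for stratified varieties, a splitting principle, and a probabilistic estimate of integrals over simplices. Both proofs bound $h^0-h^1$ from below. They also give a sharp leading constant, which is not part of Theorem 0.3 and which we do not recover.

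Our argument runs as follows. We allow poles along a very ample divisor $H$, so that there is an ample supply of $1$-forms, and we adjoin the derivatives of $r+1$ such forms one order at a time. At each order they satisfy a single linear relation, whose coefficients are sections of $K_V+rH$. Gauss's lemma then gives a lower bound for a Hilbert series. If no jet differential vanishes on $A$, every polynomial is determined by its monomials with many factors, and this gives an upper bound. At order $s$, the quotient of the two bounds is about $1+c/s$, with $c>0$ because $K_V$ is big. The harmonic series diverges, so the bounds are incompatible.

Counting polynomials with prescribed behavior at infinity is Siu's method for hypersurfaces [Siu15, §3]. The role of the harmonic series was found in [GG79] and [Dem11]. Lemma 2.1 is a variant of the base point free pencil trick, and its product formula is modeled on the Hilbert series of a complete intersection (see [BMS13] for jet schemes). Apart from basic algebraic geometry, we use three facts on big divisors [Laz04, §2.2]:

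- bigness is an open condition;
- a big divisor $M$ on $\widetilde X$ satisfies $h^0(\beta M)\ge c\beta^n$ for some $c>0$ and all large $\beta$;
- if $M$ is a big $\mathbb Q$-divisor and $M'$ is any divisor, then $NM-M'$ is linearly equivalent to an effective divisor for some $N\ge1$ (Kodaira's lemma).

**(0.4) Remark.** In (0.2) the derivatives are taken in $X$. This matches the construction of singular jet spaces as closures in the absolute ones, used in [Dem11, §3] and [Dem15, §1]. Formula (0.12) of [Dem11] is written instead with the Chern connection induced on $V$ by a metric on $T_X$, and is said there to be independent of that metric. The two conditions agree outside $\operatorname{Sing}(V)$. Along $\operatorname{Sing}(V)$, however, the second one does depend on the metric if it is read literally.

To see this, take $V=\ker d(xy)$ on $\mathbb C^3$ and $P=z''$. For the Euclidean metric, $P$ is bounded by the orthogonal projection of $f''$ to $V$. For the metric $|dx|^2+|dy|^2+|dx+dz|^2$, consider the curves $f(t)=u\,(e^{t/u},e^{-t/u},-e^{t/u})$ with $u\to0^+$. Then $f'(0)$ is constant and $f''(0)$ is orthogonal to $V$, while $P(f)=-1/u$ is unbounded.

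We therefore use the intrinsic condition (0.2), and make no claim about the metric dependent variant.

## 1. Poles of rational jet differentials

Put $K=\mathbb C(X)$. Choose $z_1,\dots,z_r\in K$ whose differentials form a basis of $V^*$ at the generic point, and let $\theta_1,\dots,\theta_r$ be the dual basis of rational vector fields tangent to $V$. Take an effective divisor $G$ on $X$ which bounds the poles of the $z_i$ and the $\theta_i$. We take it so large that, over $X_0=X\smallsetminus G$, the map $\mu$ is an isomorphism, $V$ is a subbundle and $(dz_i)$ is a frame of $V^*$.

A curve in $X_0$ is tangent to $V$ if and only if $f'=\sum(z_i\circ f)'\,\theta_i(f)$. Hence the functions $w_{i,s}=(z_i\circ f)^{(s)}(0)$ identify $J_kV_{|X_0}$ with $X_0\times\mathbb C^{kr}$. We set

$$B_0=K,\qquad B_s=B_{s-1}[w_{1,s},\dots,w_{r,s}].$$

A monomial $w^a$ has $|a|=\sum a_{i,s}$ *factors* and *weight* $\|a\|=\sum s\,a_{i,s}$. Differentiation along curves is the derivation $D$ given by

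$$Dc=\sum_i\theta_i(c)\,w_{i,1}\quad(c\in K),\qquad Dw_{i,s}=w_{i,s+1}.$$

A rational $1$-form $\gamma$ is viewed as the element $\sum\gamma(\theta_i)w_{i,1}$ of $B_1$.

Fix a very ample line bundle $L$ on $X$ such that $T_X^*\otimes L$ is globally generated. We use the same letter for a divisor or line bundle on $X$ and for its pull-back to $\widetilde X$. The bundle $\mathcal E=\widetilde V^*\otimes L$ is generated by $H^0(X,T^*_X\otimes L)$, and $\det\mathcal E=\det\widetilde V^*+rL$. As $K_V$ is big, we can fix $\kappa\in\mathbb Q$ such that

$$\kappa>r\qquad\text{and}\qquad\det\mathcal E-\kappa L\ \text{ is big.}\tag{1.1}$$

So far nothing depends on the order of jets. We now fix $k\ge1$. Let $Y$ be the normalization of the closure of $J_kV_{|X_0}$ in $\widetilde X\times_XJ_kX$, and let $\pi:Y\to\widetilde X$ be the projection. The map $Y\to J_kX$ is proper. The variety $Y$ is the union of $X_0\times\mathbb C^{kr}$ and of the finitely many prime components $Y_j$ of $\pi^*G$. Pick a point $y_j$ on each $Y_j$.

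Choose $H\in|L|$ missing the points $\pi(y_j)$, and regard sections of $T_X^*\otimes L$ as rational $1$-forms with poles bounded by $H$. Take $r+1$ general such forms $\gamma_0,\dots,\gamma_r$. They have two properties.

- They generate $\mathcal E$ outside a set of codimension at least $2$, because the $r\times(r+1)$ matrices of rank less than $r$ form a set of codimension $2$.
- The zero divisor $\Delta$ of $\gamma_1\wedge\dots\wedge\gamma_r\in H^0(\widetilde X,\det\mathcal E)$ misses the points $\pi(y_j)$.

Write $\gamma_0=\sum_{i\ge1}\varphi_i\gamma_i$ on $V$, with $\varphi_i\in K$, and put $\varphi_0=1$. By Cramer's rule, the $\varphi_i$ are, up to sign, the quotients of the maximal minors of $(\gamma_0,\dots,\gamma_r)$ by the one defining $\Delta$. These minors have no common zero divisor. Hence, for every prime divisor $\Gamma\subset\widetilde X$,

$$\min_{0\le i\le r}\operatorname{ord}_\Gamma\varphi_i=-\operatorname{ord}_\Gamma\Delta.\tag{1.2}$$

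We use Gauss's lemma in the following form: if $v$ is a valuation on a domain $R$ and the $t_i$ are real numbers, then $\sum c_\nu T^\nu\mapsto\min\big(v(c_\nu)+\sum\nu_it_i\big)$ is a valuation on $R[T]$. Put $F=H+2G$. We consider the family $\mathcal V$ of the following valuations $v$ on $B_k$, each with an attached integer $d(v)$:

- for each prime divisor $\Gamma\subset\widetilde X$, the valuation
$$v_\Gamma\Big(\sum c_aw^a\Big)=\min_a\big(\operatorname{ord}_\Gamma c_a+|a|\operatorname{ord}_\Gamma F\big),\qquad d(v_\Gamma)=\operatorname{ord}_\Gamma\Delta\,;$$
- for each $j$, the order of vanishing $v_j$ along $Y_j$, with $d(v_j)=0$.

**(1.3) Lemma.** *Every $v\in\mathcal V$ satisfies*

(a) $v(D^{s-1}\gamma_i)\ge0$ *for $0\le i\le r$ and $1\le s\le k$;*

(b) $\min_{0\le i\le r}v(\varphi_i)\le-d(v)$.

*Proof.* (a) The function $D^{s-1}\gamma_i$ comes from a regular function on $J_kX$ over $X\smallsetminus H$. It is thus regular at $y_j$, which settles the case $v=v_j$.

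For $v_\Gamma$, we show by induction on $s$ that the coefficient of $w^a$ in $D^{s-1}\gamma_i$ has poles on $X$ bounded by $|a|F$. For $s=1$, the coefficients have poles bounded by $H+G$. Next,

$$D(c\,w^a)=c\,D(w^a)+\sum_l\theta_l(c)\,w_{l,1}w^a.$$

The monomials of $D(w^a)$ still have $|a|$ factors, and $w_{l,1}w^a$ has $|a|+1$ factors. If the poles of $c$ are bounded by $|a|F$, those of $dc$ are bounded by $|a|F+H+G$. Those of $\theta_l(c)$ are then bounded by $(|a|+1)F$.

(b) For $v_\Gamma$ this is (1.2). For $v_j$ it follows from $\varphi_0=1$. $\square$

For $0\le s\le k$ and $m,\beta\in\mathbb Z$, let $U_s(m,\beta)$ be the complex vector space of all $P\in B_s$, homogeneous of weight $m$, such that

$$v(P)\ge-\beta\,d(v)\qquad\text{for all }v\in\mathcal V.$$

Explicitly, $P=\sum c_aw^a$ must have no pole along the $Y_j$, and

$$c_a\in H^0(\widetilde X,\beta\Delta+|a|F)\qquad\text{for all }a.\tag{1.4}$$

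These spaces are finite dimensional and increase with $s$. Since $\Delta$ misses the points $\pi(y_j)$, we have

$$U_0(0,\beta)=H^0(\widetilde X,\beta\Delta).\tag{1.5}$$

## 2. Lower and upper estimates of the Hilbert series

For $0<\varepsilon\le1$ and $0\le s\le k$, we define

$$Z_s(\varepsilon)=\sum_{m\ge0,\ \beta\in\mathbb Z}\dim U_s(m,\beta)\;e^{-\varepsilon(2m+\kappa\beta)}\ \in[0,+\infty].$$

**(2.1) Lemma.** *If $1\le s\le k$ and $Z_{s-1}(\varepsilon)$ is finite, then*

$$Z_s(\varepsilon)\ge\frac{1-e^{-\varepsilon(2s+\kappa)}}{(1-e^{-2s\varepsilon})^{r+1}}\;Z_{s-1}(\varepsilon).$$

*Proof.* Let $T_0,\dots,T_r$ be indeterminates of weight $s$, and set

$$W(m,\beta)=\bigoplus_{\nu\in\mathbb N^{r+1}}U_{s-1}(m-s|\nu|,\beta)\,T^\nu\ \subset B_{s-1}[T].$$

By Lemma 1.3 (a), the substitution $T_i\mapsto D^{s-1}\gamma_i$ maps $W(m,\beta)$ into $U_s(m,\beta)$. We bound its kernel.

We have $D^{s-1}\gamma_i\equiv\sum_l\gamma_i(\theta_l)w_{l,s}$ modulo the subspace $B_{s-1}$, and the matrix $(\gamma_i(\theta_l))_{1\le i,l\le r}$ is invertible over $K$. So $D^{s-1}\gamma_1,\dots,D^{s-1}\gamma_r$ are algebraically independent over $B_{s-1}$, and

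$$D^{s-1}\gamma_0=\sum_{i\ge1}\varphi_i\,D^{s-1}\gamma_i+\rho$$

with $\rho\in B_{s-1}$ of weight $s$. The kernel of the substitution on $B_{s-1}[T]$ is therefore generated by

$$\Lambda=T_0-\sum_{i\ge1}\varphi_iT_i-\rho.$$

Suppose that $\Lambda\Psi\in W(m,\beta)$. Then $\Psi$ is homogeneous of weight $m-s$. Extend each $v\in\mathcal V$ to $B_{s-1}[T]$ by Gauss's lemma, with $v(T_i)=0$. Lemma 1.3 (b) gives $v(\Lambda)\le-d(v)$, whence

$$v(\Psi)=v(\Lambda\Psi)-v(\Lambda)\ge-(\beta-1)\,d(v).$$

Thus $\Psi\in W(m-s,\beta-1)$, and we obtain

$$\dim U_s(m,\beta)\ge\dim W(m,\beta)-\dim W(m-s,\beta-1).$$

Multiply by $e^{-\varepsilon(2m+\kappa\beta)}$ and sum. The first term on the right contributes $(1-e^{-2s\varepsilon})^{-r-1}Z_{s-1}(\varepsilon)$. The second contributes $e^{-\varepsilon(2s+\kappa)}$ times the same quantity. $\square$

The upper estimate holds under the assumption that we wish to refute:

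$$H^0\big(X,E^{\rm GG}_{k,m}V^*\otimes\mathcal O(-A)\big)=0\qquad\text{for all }m\ge0.\tag{2.2}$$

**(2.3) Lemma.** *Assume* (2.2). *Then an element $P=\sum c_aw^a$ of $U_k(m,\beta)$ is determined by those coefficients $c_a$ for which $|a|+\kappa\beta\ge0$.*

*Proof.* Suppose that these coefficients vanish and that $P\ne0$. Then $b=-\beta$ is positive, and every monomial of $P$ has fewer than $\kappa b$ factors. On $X_0$ we have $F=H$, so (1.4) gives $\operatorname{div}c_a\ge b(\Delta-\kappa H)$ there. Therefore the inequality

$$\operatorname{div}_YP\ge b\,\pi^*(\Delta-\kappa H)$$

holds on $X_0\times\mathbb C^{kr}$. It also holds along each $Y_j$, because $v_j(P)\ge0$ and the support of the right hand side misses $y_j$.

By (1.1) and Kodaira's lemma, there are $N\ge1$ and $g\in K^*$ with $\operatorname{div}g+Nb(\Delta-\kappa H)\ge A$ on $\widetilde X$. Hence $\operatorname{div}_Y(gP^N)\ge\pi^*A$.

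Let $\alpha$ be an equation of $A$ on a Zariski open set $\Omega\subset X$. As $Y$ is normal, $gP^N/\alpha$ is regular on the part of $Y$ above $\Omega$. As $Y\to J_kX$ is proper, this function is bounded above every compact subset of $J_kX_{|\Omega}$. It thus extends holomorphically to $J_kV$ over $\Omega\smallsetminus\operatorname{Sing}(V)$ and satisfies (0.2). So $gP^N$ is a non zero section of $E^{\rm GG}_{k,Nm}V^*\otimes\mathcal O(-A)$, contrary to (2.2). $\square$

**(2.4) Lemma.** *Let $0<\eta<1$. There is a constant $C$, independent of $k$ and $\varepsilon$, such that* (2.2) *implies*

$$Z_k(\varepsilon)\le C\,\varepsilon^{-n-1}\prod_{1\le s\le k}\big(1-e^{-\varepsilon(2s-1-\eta)}\big)^{-r}.$$

*Proof.* By (1.4) and Lemma 2.3,

$$Z_k(\varepsilon)\le\sum_a e^{-2\varepsilon\|a\|}\sum_{\beta\ge-|a|/\kappa}h^0(\widetilde X,\beta\Delta+|a|F)\,e^{-\varepsilon\kappa\beta}.$$

The linear equivalence classes of $\Delta$ and $F$ do not depend on $k$. Fix an ample $M$ such that $M-\Delta$ and $M-F$ are linearly equivalent to effective divisors. Then

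$$h^0(\beta\Delta+|a|F)\le h^0\big((|\beta|+|a|)M\big)\le C_0(1+|\beta|+|a|)^n,$$

with $C_0$ independent of $k$.

Put $x=|a|+\kappa\beta\ge0$. Since $\kappa\ge1$, we have $|\beta|\le x+|a|$, and so

$$\varepsilon^n\,h^0(\beta\Delta+|a|F)\le C_0\big(1+2\varepsilon(x+|a|)\big)^n\le C_1\,e^{\eta\varepsilon(x+|a|)},$$

where $C_1$ depends only on $C_0$, $n$ and $\eta$. As $e^{-\varepsilon\kappa\beta}=e^{\varepsilon(|a|-x)}$, the inner sum is at most

$$C_1\,\varepsilon^{-n}e^{(1+\eta)\varepsilon|a|}\sum_xe^{-(1-\eta)\varepsilon x}\le C\,\varepsilon^{-n-1}e^{(1+\eta)\varepsilon|a|},$$

because $x$ runs over a non negative arithmetic progression of step $\kappa$. Finally, the sum of $e^{-\varepsilon(2\|a\|-(1+\eta)|a|)}$ over all $a\in\mathbb N^{kr}$ is a product of $kr$ geometric series, equal to the product in the statement. $\square$

## 3. On the existence and growth of sections

**(3.1) Proposition.** *There exist $k_0,m_0\ge1$ such that $E^{\rm GG}_{k_0,m_0}V^*\otimes\mathcal O(-A)$ has a non zero global section.*

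*Proof.* Since $\kappa>r$, we can fix $\eta\in\,]0,1[$ with $r(1+\eta)<\kappa$. Let $k$ be an order for which (2.2) holds. By Lemma 2.4, all the series $Z_s(\varepsilon)\le Z_k(\varepsilon)$ are finite.

The divisor $\Delta$ is effective and big, so $h^0(\beta\Delta)$ is bounded below by a positive multiple of $\beta^n$ for all $\beta\ge0$. Using (1.5) and keeping the terms with $1/\varepsilon\le\beta\le2/\varepsilon$, we get $Z_0(\varepsilon)\ge c\,\varepsilon^{-n-1}$, where $c>0$ is independent of $k$ and $\varepsilon$. Lemmas 2.1 and 2.4 now give

$$\prod_{1\le s\le k}\frac{\big(1-e^{-\varepsilon(2s+\kappa)}\big)\big(1-e^{-\varepsilon(2s-1-\eta)}\big)^r}{(1-e^{-2s\varepsilon})^{r+1}}\le\frac Cc.$$

Letting $\varepsilon$ tend to $0$, we find

$$\prod_{1\le s\le k}\Big(1+\frac\kappa{2s}\Big)\Big(1-\frac{1+\eta}{2s}\Big)^r\le\frac Cc.\tag{3.2}$$

The logarithm of the factor of index $s$ is $\frac{\kappa-r(1+\eta)}{2s}+O(s^{-2})$. So the left hand side of (3.2) tends to $+\infty$ with $k$, while the right hand side does not depend on $k$. Hence (2.2) fails for some $k=k_0$. The weight $m_0$ of the resulting section is positive, since $H^0(X,\mathcal O(-A))=0$. $\square$

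It remains to pass from one section to many, by the usual argument behind Kodaira's lemma.

*Proof of Theorem* 0.3. Let $P$ be a section given by Proposition 3.1, and let $k\ge k_0$. We view $P$ as a jet differential of order $k$.

The function $w_{i,s}=D^sz_i$ is the restriction of a rational function on $J_kX$ with poles bounded by $(s+1)G\le2sG$. Thus a monomial $w^a$ of weight $l$ is a section of $E^{\rm GG}_{k,l}V^*\otimes\mathcal O(2lG)$. There are at least $(l/k^2r)^{kr-1}$ such monomials, since all exponents except that of $w_{1,1}$ may be chosen freely in $[0,l/k^2r]$.

Choose $N\ge1$ such that $NA-2G$ is very ample, and multiply these monomials by the sections of $l(NA-2G)$. As the monomials are linearly independent over $K$, we obtain

$$h^0\big(X,E^{\rm GG}_{k,l}V^*\otimes\mathcal O(lNA)\big)\ge c'_k\,l^{n+kr-1}\qquad(l\ge1)\tag{3.3}$$

for some $c_k'>0$.

Given a large $m$, let $l$ be the largest integer with $l\le m/(2Nm_0+1)$ and $l\equiv m \pmod{m_0}$, and write $m=jm_0+l$. Then $j\ge2Nl$ and $l\le m/3$, so that

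$$j-Nl\ge\frac j2\ge\frac m{3m_0}.$$

Multiplication by $P^j$ embeds the space in (3.3) into $H^0\big(X,E^{\rm GG}_{k,m}V^*\otimes\mathcal O(-(j-Nl)A)\big)$.

Put $\delta_0=1/(4m_0)$. If $\delta\le\delta_0$ and $m\delta\in\mathbb Z$, the integer $j-Nl-m\delta$ is at least $m/(12m_0)$. For large $m$, the corresponding multiple of $A$ has a non zero section. Multiplying by it, we embed our space into $H^0\big(X,E^{\rm GG}_{k,m}V^*\otimes\mathcal O(-m\delta A)\big)$. Since $l\ge m/(2Nm_0+1)-m_0$, the theorem follows from (3.3). $\square$
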